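\documentclass[aip,jmp,amsmath,amssymb,reprint,onecolumn]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{A Volume Law for All Eigenstates of the Sachdev--Ye--Kitaev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenstates of the Sachdev--Ye--Kitaev model of $N$ Majorana fermions are expected to be entangled in proportion to the size of a subsystem. This was predicted by Liu, Chen and Balents and by Huang and Gu, but for the interacting model only upper bounds have been proved. We establish the volume law in a strong form. With probability at least $1-e^{-N}$ it holds for every eigenstate and every bipartition of the fermions at once, with an explicit coefficient that does not depend on the order $q$ of the interaction. The coefficient is the second R\'enyi entropy density of a random free-fermion state. It follows that small subsystems of all eigenstates are asymptotically maximally entangled, and we show that extensive subsystems at nonzero energy density are not. For $q\geq4$ we also prove that the ground state, and the Gibbs state at any temperature, remain extensively entangled after an arbitrary change of fermionic modes.\\

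\noindent\textbf{MSC class:} 81P42; 81V74; 60B20; 82B44.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic expectation about chaotic quantum systems is that their eigenstates obey a volume law: the entanglement entropy of a subsystem is proportional to the number of its degrees of freedom. We refer to \cite{BHKRV} for a review. Upper bounds of this kind follow from the maximum entropy principle. Lower bounds are harder, because individual eigenvectors are out of reach when the level spacing is exponentially small. They are known for random states \cite{Page}, for quadratic Hamiltonians \cite{LRV,BHKRV}, on average over the spectrum for small blocks of spin chains \cite{KLW}, and for specially constructed models \cite{IL}. A statement about \emph{all} eigenstates must also exclude rare weakly entangled states, called scars, which do occur in some chaotic systems \cite{SAP}.

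The Sachdev--Ye--Kitaev (SYK) model \cite{SY,Kitaev,MS} is a standard testing ground for these ideas. It describes $N$ Majorana fermions with random $q$-body interactions, and it is free for $q=2$ and strongly interacting for $q\geq 4$. After numerical work by Fu and Sachdev \cite{FS}, Liu, Chen and Balents \cite{LCB} computed the entanglement entropy for $q=2$. For general $q$ they argued with the replica method that small subsystems of the ground state are maximally entangled. Huang and Gu \cite{HG} derived an upper bound for eigenstates of any energy and proposed that it is attained. They drew two conclusions from this proposal.
\begin{itemize}
\item[(i)] If the subsystem is a vanishing fraction of the system, the entropy obeys a volume law with the maximal coefficient $\frac12\log2$ per Majorana fermion.
\item[(ii)] If it is a constant fraction and the energy density is nonzero, the entropy obeys a volume law with a smaller coefficient.
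\end{itemize}
Path integral computations support this picture, see \cite{ZLC,HBB} and the review \cite{Zhang}.

Rigorous work on the model has advanced quickly. There are bounds on the ground state energy \cite{HO,BKM}, polynomial lower bounds on the size of circuits and tensor networks describing low-energy states \cite{ACKK}, algorithms for thermal expectations \cite{Zlokapa}, and a local law with delocalization estimates for bulk eigenvectors \cite{BC}. On entanglement, Huang, Tan and Yao \cite{HTY} proved that eigenstates fall short of the maximal entropy by at least a constant. Nanda and Wang \cite{NW} recently used a volume law for the min-entropy of the eigenstates as an input, appealing to their resemblance to random states. To our knowledge no volume-law lower bound has been proved for any eigenstate at fixed $q\geq4$, including the ground state.

In this article we prove (i) and (ii), for all eigenstates and all bipartitions simultaneously. The lower bound is presented in subsection \ref{subsec:lower} (Theorem \ref{thm:lower}), and the strict deviation from the maximum in subsection \ref{subsec:upper} (Theorem \ref{thm:upper}). We do not determine the exact coefficient in (ii). The lower bound also holds for $q=2$, where all entanglement disappears after a suitable change of modes. In subsection \ref{subsec:thermal} we show that for $q\geq4$ no such change exists for the ground state or for thermal states (Theorem \ref{thm:thermal}).

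\subsection{Setup: Majorana fermions, subsystems and the SYK model}\label{subsec:setup}

Let $N$ be even, and let $\gamma_1,\ldots,\gamma_N$ be Hermitian matrices on $\mathcal H=\mathbb C^{2^{N/2}}$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. We call this a \emph{Majorana family}. Any two such families are unitarily equivalent. For $I=\{a_1<\cdots<a_k\}$ we put
\[
\gamma_I=i^{k(k-1)/2}\gamma_{a_1}\cdots\gamma_{a_k}.
\]
These are Hermitian unitaries, and they form an orthonormal basis of the matrix algebra with respect to the normalized trace $\tr=2^{-N/2}\Tr$. For even $q$ the SYK Hamiltonian is
\begin{equation}\label{eq:H}
H=\sigma\sum_{|I|=q}g_I\gamma_I,\qquad \sigma^2=N\binom Nq^{-1},
\end{equation}
with independent standard Gaussian variables $g_I$. In this normalization energies are extensive.

For $v\in\mathbb R^N$ we write $\gamma(v)=\sum_av_a\gamma_a$. Every orthonormal basis of $\mathbb R^N$ yields a Majorana family, which we call a \emph{frame}. For $U\in SO(N)$ there is a unitary $W_U$ with $W_U\gamma(v)W_U^*=\gamma(Uv)$. A change of frame acts on $(g_I)$ by an orthogonal matrix, the $q$-th exterior power of the rotation. Hence $W_U^*HW_U$ has the same law as $H$.

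A \emph{subsystem} is a subspace $V\subset\mathbb R^N$ of even dimension $m$. Subsets $A\subset\{1,\ldots,N\}$ are identified with coordinate subspaces. The operators $\gamma(v)$, $v\in V$, generate a full matrix algebra $\mathfrak M_V$. This gives a factorization $\mathcal H=\mathcal H_V\otimes\mathcal H_V'$ with $\dim\mathcal H_V=2^{m/2}$, in which $\mathfrak M_V$ acts on the first factor. If $\rho_V$ is the reduced density matrix of a unit vector $\psi$, the entanglement entropy and the second R\'enyi entropy are
\[
S(\psi,V)=-\Tr\rho_V\log\rho_V,\qquad S_2(\psi,V)=-\log\Tr\rho_V^2 .
\]
They satisfy $0\leq S_2\leq S\leq\frac m2\log2$. We make no assumption on the parity of $\psi$. Expectation values are denoted by $\langle\cdot\rangle$.

Consider a frame whose elements with indices in a set $A$ span $V$. We call such a frame \emph{adapted} to $V$. Expanding $\rho_V$ in monomials gives
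\begin{equation}\label{eq:purity}
\Tr\rho_V^2=2^{-m/2}\sum_{I\subset A}\langle\gamma_I\rangle^2 .
\end{equation}
The trace-preserving conditional expectation $\mathcal E_V$ onto $\mathfrak M_V$ deletes all monomials $\gamma_I$ with $I\not\subset A$. The operator $P=\gamma_A$ anticommutes with $\gamma_a$ for $a\in A$ and commutes with it otherwise. Therefore even elements of $\mathfrak M_{V^\perp}$ have the form $1\otimes Y$, and odd elements have the form $O=P\otimes Y$. In the odd case
\begin{equation}\label{eq:factor}
i\gamma_aO=\Gamma_a\otimes Y\quad (a\in A),\qquad \Gamma_a=i\gamma_aP,
\end{equation}
and the $\Gamma_a$ form a Majorana family on $\mathcal H_V$.

We use three standard probabilistic estimates. If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\mathbb P(F-\E F\geq t)\leq e^{-t^2/(2L^2)}$. If $X_I$ are matrices on $\mathcal H$ and $N\geq6$, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tropp} gives
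\begin{equation}\label{eq:NCK}
\E\Big\|\sum_Ig_IX_I\Big\|\leq\sqrt{vN},\qquad v=\max\Big(\Big\|\sum_IX_IX_I^*\Big\|,\Big\|\sum_IX_I^*X_I\Big\|\Big).
\end{equation}
Finally, if $U$ is Haar distributed on $SO(N)$ and $F$ is $L$-Lipschitz for the Hilbert--Schmidt distance, then by \cite[Theorem 5.17]{Meckes}
\begin{equation}\label{eq:SO}
\mathbb P\big(|F(U)-\E F(U)|\geq t\big)\leq2\exp\Big(-\frac{(N-2)t^2}{24L^2}\Big).
\end{equation}

\subsection{A volume law for every eigenstate}\label{subsec:lower}

For $0<f<1$ let $h(f)=-f\log f-(1-f)\log(1-f)$, and define
\begin{equation}\label{eq:s}
s(f)=h(f)-\min_{x>0}\Big[\tfrac12\log\big(1+\sqrt2\,x+x^2\big)-f\log x\Big].
\end{equation}
The substitution $x\to1/x$ shows that $s(f)=s(1-f)$, and $s(\frac12)=\log2-\frac12\log(2+\sqrt2)\approx0.079$. Choosing $x=\sqrt2f/(1-f)$ gives
\begin{equation}\label{eq:ssimple}
s(f)\geq\frac f2\log2-\frac12\log(1+f^2).
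\end{equation}
The right-hand side is strictly concave on $[0,1]$ and vanishes at both ends, so $s>0$ on $(0,1)$. Our main result is the following.

\begin{theorem}[Volume law]\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $N$ and $q$ be even with $2\leq q\leq N-2$. With probability at least $1-e^{-N}$, every unit eigenvector $\psi$ of $H$ and every set $A\subset\{1,\ldots,N\}$ of even cardinality $m\in[2,N-2]$ satisfy
\begin{equation}\label{eq:lower}
S(\psi,A)\geq S_2(\psi,A)\geq N\,s(m/N)-C\sqrt m .
\end{equation}
On the same event, $|S(\psi,A)-S(\psi,A')|\leq C\sqrt m$ whenever $|A|=|A'|=m$.
\end{theorem}

The theorem covers the ground state, and $q$ may grow with $N$. Both $\psi$ and $A$ may be chosen after the couplings are known, so the model has no eigenstate with subextensive entanglement across any balanced cut. The proof uses only the $SO(N)$ invariance of the law of $H$ and a bound on the multiplicities of its eigenvalues. In this generality the bound on $S_2$ is optimal, since it is an asymptotic equality for $q=2$ (Remark \ref{rem:optimal}). Thus every eigenstate of the interacting model is, to leading order, at least as entangled in the sense of $S_2$ as those of the free model.

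Combining \eqref{eq:lower} with \eqref{eq:ssimple}, we obtain prediction (i).

\begin{corollary}[Maximal entanglement of small subsystems]\label{cor:small}
On the event of Theorem \ref{thm:lower}, all eigenvectors and all sets $A$ as above satisfy
\[
0\leq\frac12\log2-\frac{S(\psi,A)}{m}\leq\frac m{2N}+\frac C{\sqrt m}.
\]
In particular $S(\psi,A)/m\to\frac12\log2$, uniformly in $\psi$ and $A$, when $m\to\infty$ and $m/N\to0$.
\end{corollary}

The largest eigenvalue of $\rho_A$ is at most $e^{-S_2/2}$. Hence \eqref{eq:lower} implies a volume law for the R\'enyi entropies of every order, including the min-entropy that enters \cite{NW}. In particular the squared overlap of any eigenvector with any occupation number basis vector is at most $\exp(-\frac12s(\frac12)N+O(\sqrt N))$.

\subsection{The deviation from maximal entanglement}\label{subsec:upper}

The next result shows that the coefficient is not maximal when the subsystem is extensive and the energy density is nonzero. The underlying maximum entropy argument is due to Huang and Gu \cite{HG}, see also \cite{HTY}. We add that it holds for all eigenstates and all sets at once.

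\begin{theorem}[Extensive deficit]\label{thm:upper}
Fix an even $q\geq2$. There is a constant $C_q$ such that, with probability tending to $1$ as $N\to\infty$, every unit eigenvector $\psi$ of $H$, with eigenvalue $eN$, and every set $A$ of even cardinality $fN\in[2,N-2]$ satisfy
\begin{equation}\label{eq:twosided}
\frac{f^qe^2}2-\frac{C_q}{\sqrt N}\ \leq\ \frac f2\log2-\frac{S(\psi,A)}N\ \leq\ \frac{f^2}2+\frac{C_q}{\sqrt N}.
\end{equation}
\end{theorem}

Together with the positivity of $s$ this proves prediction (ii). The exact coefficient remains open for $q\geq4$. For $q=4$ and small $f$, the formula of \cite{HG} has a deficit of order $f^4e^2$, which is the order of the left-hand side of \eqref{eq:twosided}. For the ground state at $f=\frac12$, exact diagonalization \cite{LCB} suggests $S\approx0.169N$, compared with our lower bound $0.079N$ and the maximum $0.173N$.

\subsection{Thermal entanglement in every frame}\label{subsec:thermal}

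Theorem \ref{thm:lower} concerns the frame in which the model is defined. For $q=2$ this restriction is necessary, because in the frame of normal modes the eigenstates are product states and the Gibbs states are separable. Our last result separates the interacting model from the free one. Recall that the entanglement of formation of a density matrix is
\[
E_F(\rho,V)=\min\Big\{\sum_jw_jS(\psi_j,V):\ \rho=\sum_jw_j|\psi_j\rangle\langle\psi_j|,\ w_j\geq0\Big\}.
\]
It equals $S$ for pure states and vanishes for separable states.

\begin{theorem}[Volume law at every temperature]\label{thm:thermal}
Fix an even $q\geq4$, $\alpha\in(0,\frac12]$ and $\beta\in(0,\infty]$. Let $\rho=e^{-\beta H}/\Tr e^{-\beta H}$ if $\beta<\infty$, and let $\rho$ be any state supported on the lowest eigenspace if $\beta=\infty$. There is a constant $c=c(q,\alpha,\beta)>0$ such that, with probability tending to $1$ as $N\to\infty$,
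\[
E_F(\rho,V)\geq cN
\]
for all subspaces $V\subset\mathbb R^N$ of even dimension between $\alpha N$ and $(1-\alpha)N$.
\end{theorem}

This contrasts with spin systems of bounded degree, whose Gibbs states are separable above a fixed temperature \cite{BLMT}. If one admits only vectors $\psi_j$ of definite parity, $E_F$ can only increase, so the theorem holds for that convention too.

\subsection{Plan of the paper}

In Section \ref{sec:monogamy} we prove an inequality for the Majorana correlations of an arbitrary state. It implies that every state is highly entangled across a \emph{typical} cut. In Section \ref{sec:eigen} we pass from typical cuts to all cuts of all eigenstates. Under a random rotation the entropy has fluctuations of order one, so an extensive deviation has probability $e^{-cN^2}$. There are only $e^{O(N)}$ eigenstates and cuts, and a union bound suffices. The use of concentration and nets in the study of entanglement goes back to \cite{HLW}. In Section \ref{sec:thermal} we prove Theorem \ref{thm:thermal}. We show that the terms of $H$ with exactly one fermion in $V$ carry an extensive energy in thermal equilibrium, and that this is impossible without extensive entanglement.

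\section{A monogamy inequality for Majorana correlations}\label{sec:monogamy}

In any state, only a few of the expectation values $\langle\gamma_I\rangle$ can be large, because many of these operators anticommute. For a fixed degree $|I|$, bounds on $\sum_I\langle\gamma_I\rangle^2$ were obtained in \cite{HO,Linz,ACKK}, and monogamy of two-point correlations is studied in \cite{Negari}. We need all degrees at once. The proof uses the two-copy operators $\gamma_a\otimes\gamma_a$, which appear in Bravyi's characterization of Gaussian states \cite{Bravyi} and in the fermionic beam splitter of \cite{LB}.

\begin{lemma}\label{lem:mono}
Let $\gamma_1,\ldots,\gamma_n$ be a Majorana family, with $n$ even. For every density matrix $\rho$ and every $u\geq0$,
\begin{equation}\label{eq:mono}
\sum_{I\subset\{1,\ldots,n\}}u^{|I|}\langle\gamma_I\rangle^2\leq\sqrt2\,(1+u^2)^{n/2}.
\end{equation}
\end{lemma}

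\begin{proof}
The operators $\gamma_a\otimes\gamma_a$ are commuting Hermitian unitaries. Hence
\[
T=\prod_{a=1}^n\big(1+iu\,\gamma_a\otimes\gamma_a\big)
\]
has norm $(1+u^2)^{n/2}$. For $|I|=k$ we have $\prod_{a\in I}\gamma_a\otimes\gamma_a=(-1)^{k(k-1)/2}\gamma_I\otimes\gamma_I$. The number $i^k(-1)^{k(k-1)/2}$ equals $1$ for even $k$ and $i$ for odd $k$. Therefore
\[
\Tr\big[(\rho\otimes\rho)T\big]=\sum_{|I|\text{ even}}u^{|I|}\langle\gamma_I\rangle^2+i\sum_{|I|\text{ odd}}u^{|I|}\langle\gamma_I\rangle^2 .
\]
The sum of the real and imaginary parts is at most $\sqrt2\,\|T\|$.
\end{proof}

Taking $n=N$ and $u^2=q/N$, we recover the known bound \cite{Linz,ACKK} in the form
\begin{equation}\label{eq:index}
\sum_{|I|=q}\langle\gamma_I\rangle^2\leq\sqrt2\,\Big(\frac{\mathrm eN}q\Big)^{q/2}.
\end{equation}
Our first application concerns the purity of a random subsystem.

\begin{proposition}\label{prop:average}
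Let $\psi$ be any unit vector, let $A$ have even cardinality $m\in[2,N-2]$, and let $U$ be Haar distributed on $SO(N)$. Then
\[
\E_U\,S_2(\psi,UA)\geq Ns(m/N)-\log(4\sqrt m).
\]
\end{proposition}

\begin{proof}
Fix any frame. For $B\subset\{1,\ldots,N\}$ put $R(B)=\sum_{I\subset B}\langle\gamma_I\rangle^2\geq0$. Applying Lemma \ref{lem:mono} with parameter $u/(1+u)$, we find for $u>0$ that
\begin{equation}\label{eq:genfun}
\sum_Bu^{|B|}R(B)=\sum_Iu^{|I|}(1+u)^{N-|I|}\langle\gamma_I\rangle^2\leq\sqrt2\,(1+2u+2u^2)^{N/2}.
\end{equation}
We keep the terms with $|B|=m$ and put $u=x/\sqrt2$. By \eqref{eq:purity},
\[
\binom Nm^{-1}\sum_{|B|=m}\Tr\rho_B^2\leq\sqrt2\,\binom Nm^{-1}\frac{(1+\sqrt2\,x+x^2)^{N/2}}{x^m}.
\]
Now we minimize over $x$ and use the standard estimate $\binom Nm\geq e^{Nh(m/N)}/\sqrt{8m}$. The right-hand side becomes at most $4\sqrt m\,e^{-Ns(m/N)}$.

This holds in particular in the frame given by the columns of $U$. All subspaces $UB$ with $|B|=m$ have the same law as $UA$. Hence $\E_U\Tr\rho_{UA}^2\leq4\sqrt m\,e^{-Ns(m/N)}$, and Jensen's inequality finishes the proof.
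\end{proof}

The second application is needed only in Section \ref{sec:thermal}. It states that, in a state of small entropy, most Majorana operators move the state far away from itself.

\begin{lemma}\label{lem:overlap}
Let $\gamma_1,\ldots,\gamma_n$ be a Majorana family, with $n$ even, and let $\rho$ be a density matrix with von Neumann entropy $S$. Then
\[
\sum_{a=1}^n\Tr\big(\sqrt\rho\,\gamma_a\sqrt\rho\,\gamma_a\big)\leq\sqrt{8n(S+1)}.
\]
\end{lemma}

\begin{proof}
Let $\Phi=\sum_{k,l}(\sqrt\rho)_{kl}\,e_k\otimes e_l$ and $M=\sum_a\gamma_a\otimes\overline{\gamma_a}$, where the bar denotes entrywise conjugation. The sum to be estimated equals $\langle\Phi,M\Phi\rangle$. The marginals of $\Phi$ are $\rho$ and $\overline\rho$, so the relative entropy of $|\Phi\rangle\langle\Phi|$ with respect to $\rho\otimes\overline\rho$ is $2S$. The Gibbs variational principle and the Golden--Thompson inequality give, for $t>0$,
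\[
2S\geq t\langle\Phi,M\Phi\rangle-\log\Tr\big[(\rho\otimes\overline\rho)e^{tM}\big].
\]
The terms of $M$ commute and square to one, and $\prod_{a\in I}\gamma_a\otimes\overline{\gamma_a}=\gamma_I\otimes\overline{\gamma_I}$. By Lemma \ref{lem:mono},
\[
\Tr\big[(\rho\otimes\overline\rho)e^{tM}\big]=(\cosh t)^n\sum_I(\tanh t)^{|I|}\langle\gamma_I\rangle^2\leq\sqrt2\,(\cosh2t)^{n/2}\leq\sqrt2\,e^{nt^2}.
\]
Thus $\langle\Phi,M\Phi\rangle\leq2(S+1)/t+nt$, and we optimize over $t$.
\end{proof}

\section{The entanglement of eigenstates}\label{sec:eigen}

In this section we prove Theorems \ref{thm:lower} and \ref{thm:upper}. We shall repeatedly use the Schmidt decomposition $\psi=\sum_k\sqrt{p_k}\,e_k\otimes e_k'$ with respect to $\mathcal H_V\otimes\mathcal H_V'$, in which
\begin{equation}\label{eq:schmidt}
\langle X\otimes Y\rangle=\sum_{k,l}\sqrt{p_kp_l}\,X_{kl}Y_{kl}.
\end{equation}

\subsection{Rotating the subsystem}

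A product of two Hermitian unitaries generates entanglement at a bounded rate, in any dimension. This is known for $S$ \cite{CLVV}, and related bounds for R\'enyi entropies are given in \cite{Shi}. We include the short argument in the proof of the next lemma.

\begin{lemma}\label{lem:lip}
Let $\psi$ be a unit vector and let $A$ have even cardinality $m$. The functions $U\mapsto S(\psi,UA)$ and $U\mapsto S_2(\psi,UA)$ on $SO(N)$ are $\sqrt{2m}$-Lipschitz for the Hilbert--Schmidt distance.
\end{lemma}

\begin{proof}
Consider first an evolution generated by $X\otimes Y$, with Hermitian unitaries $X$ and $Y$. For a function $\phi$ that is smooth near $[0,1]$, formula \eqref{eq:schmidt} gives
\[
\Big|\frac d{dt}\Tr\phi(\rho_V)\Big|=\big|\langle[X,\phi'(\rho_V)]\otimes Y\rangle\big|\leq\sum_{k,l}\sqrt{p_kp_l}\,|\phi'(p_k)-\phi'(p_l)|\,|X_{kl}||Y_{kl}|.
\]
All row and column sums of the matrix $|X_{kl}||Y_{kl}|$ are at most $1$, by Cauchy--Schwarz. For $\phi(p)=p^2$ we have $2\sqrt{p_kp_l}\,|p_k-p_l|\leq p_k^2+p_l^2$. Hence the derivative is at most $2\Tr\rho_V^2$, that is, $|dS_2/dt|\leq2$. For $\phi(p)=-(p+\epsilon)\log(p+\epsilon)$ we use $|\log x-\log y|\leq|x-y|/\sqrt{xy}$ to obtain $\sqrt{p_kp_l}\,|\phi'(p_k)-\phi'(p_l)|\leq p_k+p_l$. The derivative is then at most $2$, uniformly in $\epsilon>0$.

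Now let $U,U'\in SO(N)$ and $V=UA$. We may write $U'=e^ZU$, where $Z$ is real antisymmetric and $\|Z\|_\HS\leq\frac\pi2\|U-U'\|_\HS$. The operator $G=\frac14\sum_{a,b}Z_{ab}\gamma_a\gamma_b$ satisfies $e^{tG}\gamma(v)e^{-tG}=\gamma(e^{tZ}v)$. Thus the entropies of $\psi$ for the subsystem $U'A$ are those of $e^{-G}\psi$ for the subsystem $V$. A singular value decomposition of the block of $Z$ between $V$ and $V^\perp$ gives
\[
G=G_V+G_{V^\perp}+\frac12\sum_{j=1}^r\theta_j\,\gamma(v_j)\gamma(w_j),\qquad r\leq m,\quad 2\sum_j\theta_j^2\leq\|Z\|_\HS^2 .
\]
Here $v_j\in V$ and $w_j\in V^\perp$ are unit vectors, and $G_V\in\mathfrak M_V$ and $G_{V^\perp}\in\mathfrak M_{V^\perp}$ are even.

The derivative of $\Tr\phi(\rho_V)$ along $e^{-tG}\psi$ is linear in the generator. The first two terms act on a single tensor factor and do not contribute. By \eqref{eq:factor}, each $i\gamma(v_j)\gamma(w_j)$ is a tensor product of Hermitian unitaries. We integrate over $t\in[0,1]$ and, in the case of $S$, let $\epsilon\downarrow0$. Both entropies change by at most
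\[
\sum_j|\theta_j|\leq\sqrt{m/2}\,\|Z\|_\HS\leq\sqrt{2m}\,\|U-U'\|_\HS .\qedhere
\]
\end{proof}

\subsection{Uniformity over the spectrum}

We must control all vectors in each eigenspace, so we need to know that the eigenspaces are small.

\begin{lemma}\label{lem:mult}
If $2\leq q\leq N-2$, then almost surely all eigenvalues of $H$ have multiplicity at most two.
\end{lemma}

\begin{proof}
The characteristic polynomial $p$ of $H$ has a root of multiplicity at least three if and only if the resultant of $p$ and $p'+tp''$ vanishes for all $t$. This is a system of polynomial equations in $(g_I)$. It therefore suffices to find one choice of couplings with multiplicities at most two.

The commuting operators $i\gamma_{2j-1}\gamma_{2j}$ have a joint eigenbasis, labelled by $z\in\{\pm1\}^{N/2}$. A product of $q/2$ of them is a monomial of degree $q$. Hence we can choose $H$ with eigenvalues $\sum_{|J|=q/2}c_J\prod_{j\in J}z_j$, for any real $c_J$. For generic $c_J$, two labels $z,z'$ give the same eigenvalue only if $\prod_{j\in J}z_jz_j'=1$ for all $J$. Since $1\leq q/2\leq N/2-1$, this forces $z'=\pm z$.
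\end{proof}

\begin{proposition}\label{prop:uniform}
Let $N\geq4$, let $H_0$ be a Hermitian matrix on $\mathcal H$ whose eigenvalues have multiplicity at most two, and let $U$ be Haar distributed on $SO(N)$. With probability at least $1-e^{-N}$,
\[
\big|F(\psi,UA)-\E_UF(\psi,UA)\big|\leq C\sqrt m
\]
for both $F\in\{S,S_2\}$, all unit eigenvectors $\psi$ of $H_0$, and all $A$ of even cardinality $m\geq2$. The constant $C$ is absolute.
\end{proposition}

\begin{proof}
For a single triple $(F,\psi,A)$, Lemma \ref{lem:lip} and \eqref{eq:SO} give
\begin{equation}\label{eq:conc}
\mathbb P\big(|F(\psi,UA)-\E_UF(\psi,UA)|\geq t\big)\leq2\exp\Big(-\frac{Nt^2}{96m}\Big).
\end{equation}
The unit sphere of each eigenspace lies in a real space of dimension at most four. It has a $2^{-N}$-net with at most $(3\cdot2^N)^4$ points. There are at most $2^{N/2}$ eigenspaces and $2^N$ sets $A$, so the number of triples with $\psi$ in a net is at most $e^{C_1N}$. We take $t=C_2\sqrt m$ in \eqref{eq:conc}, with a large absolute constant $C_2$. The assertion then holds for all these triples with probability at least $1-e^{-N}$.

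If $\|\psi-\psi'\|\leq2^{-N}$, the reduced density matrices of $\psi$ and $\psi'$ differ by at most $2^{1-N}$ in trace norm, for every subsystem. Their purities are at least $2^{-N/2}$ and differ by at most $2^{2-N}$, so the values of $S_2$ differ by at most $1$. The same holds for $S$ by Fannes' inequality. This extends the estimate to all eigenvectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $H_0$ be distributed as in \eqref{eq:H}, and let $U$ be an independent Haar matrix. By rotation invariance we may assume that $H=W_U^*H_0W_U$. The eigenvectors of $H$ are $W_U^*\psi$, where $\psi$ is an eigenvector of $H_0$, and for $F\in\{S,S_2\}$ we have
\begin{equation}\label{eq:transfer}
F(W_U^*\psi,A)=F(\psi,UA).
\end{equation}
We condition on $H_0$. By Lemma \ref{lem:mult}, Proposition \ref{prop:uniform} applies almost surely. Together with Proposition \ref{prop:average} it yields \eqref{eq:lower}, after enlarging $C$. The last assertion follows because $\E_US(\psi,UA)$ depends on $A$ only through $m$.
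\end{proof}

\begin{remark}\label{rem:optimal}
Let $q=2$. Almost surely the spectrum is simple. In the frame of normal modes, each eigenvector has $\langle\gamma_I\rangle^2=1$ if $I$ is a union of modes and $\langle\gamma_I\rangle=0$ otherwise. The sums $\sum_{|I|=k}\langle\gamma_I\rangle^2$ do not depend on the frame. Hence \eqref{eq:genfun} is an equality without the factor $\sqrt2$, and
\[
\E_U\Tr\rho_{UA}^2=2^{-m/2}\binom Nm^{-1}[u^m]\,(1+2u+2u^2)^{N/2}.
\]
By the local limit theorem this is $e^{-Ns(f)+O(\log N)}$ for $f=m/N$ in a compact subset of $(0,1)$. By \eqref{eq:conc} its logarithm equals $-\E_US_2+O(1)$. Thus $S_2=Ns(f)+O(\sqrt N)$ on the event of Theorem \ref{thm:lower}.
\end{remark}

\subsection{The extensive deficit}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The second inequality in \eqref{eq:twosided} follows from Theorem \ref{thm:lower} and \eqref{eq:ssimple}. For the first, we again write $H=W_U^*H_0W_U$. We put $m=fN$ and $\theta=\binom mq/\binom Nq$, and note that $\theta\geq f^q-q^2/N$.

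The Gibbs variational principle on $\mathcal H_{UA}$ gives, for every unit vector $\psi$ and every real $b$,
\begin{equation}\label{eq:gibbs}
\frac m2\log2-S(\psi,UA)\geq b\,\langle\mathcal E_{UA}(H_0)\rangle-\log\tr e^{b\,\mathcal E_{UA}(H_0)}.
\end{equation}
For each $U$, the average of $\mathcal E_{UB}(H_0)$ over all sets $B$ of cardinality $m$ is $\theta H_0$. Hence $\E_U\,\mathcal E_{UA}(H_0)=\theta H_0$.

For fixed $U$, the operator $\mathcal E_{UA}(H_0)$ is a Gaussian sum of monomials with total variance $\theta N$. In Wick's formula for its moments, each pairing contributes a product of monomials equal to $\pm1$. Therefore
\[
\E\tr\mathcal E_{UA}(H_0)^{2k}\leq(2k-1)!!\,(\theta N)^k,\qquad \E\tr e^{b\,\mathcal E_{UA}(H_0)}\leq e^{b^2\theta N/2}.
\]
By Markov's inequality, except with probability $O(N^2e^{-\sqrt N})$, the matrix $H_0$ satisfies
\[
\E_U\tr e^{b\,\mathcal E_{UA}(H_0)}\leq e^{b^2\theta N/2+\sqrt N}
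\]
for all $m$ and all $b\in[-2,2]\cap N^{-1}\mathbb Z$. Moreover $\E\|H_0\|\leq N$ by \eqref{eq:NCK}, and $\|H_0\|$ is a $\sqrt N$-Lipschitz function of $(g_I)$. So $\|H_0\|\leq2N$ except with probability $e^{-N/2}$.

Fix $H_0$ with these two properties, and let $\psi$ be an eigenvector with eigenvalue $eN$. We choose $b$ in the grid with $|b-e|\leq1/N$, average \eqref{eq:gibbs} over $U$, and apply Jensen's inequality. This gives
\[
\frac m2\log2-\E_US(\psi,UA)\geq b\theta eN-\frac{b^2\theta N}2-\sqrt N\geq\frac{f^qe^2N}2-2q^2-1-\sqrt N .
\]
Proposition \ref{prop:uniform} and \eqref{eq:transfer} finish the proof.
\end{proof}

\section{The entanglement of thermal states}\label{sec:thermal}

Throughout this section $q\geq4$ is fixed and $N$ is large. For a subsystem $V$ we expand $H$ in an adapted frame, and we let $K_V$ be the sum of the terms $\sigma g_I\gamma_I$ with $|I\cap A|=1$. This operator depends only on $V$. Our aim is to bound its expectation value from both sides.

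\subsection{Energy across a cut requires entanglement}

Since $q$ is even, the operators
\[
D_a=-\frac i2[\gamma_a,H]=\sigma\sum_{I\ni a}g_I\,(-i\gamma_a\gamma_I),\qquad -i\gamma_a\gamma_I=\pm\gamma_{I\setminus\{a\}},
\]
are Hermitian and odd. They transform as a vector under a change of frame, so
\[
\Lambda=\Big\|\sum_{a=1}^ND_a^2\Big\|
\]
is the same in all frames.

\begin{proposition}\label{prop:cut}
For every density matrix $\rho$ and every subsystem $V$,
\[
|\Tr\rho K_V|\leq\sqrt\Lambda\,\big(8N(E_F(\rho,V)+1)\big)^{1/4}.
\]
\end{proposition}

\begin{proof}
The left-hand side is convex in $\rho$, and $x\mapsto(x+1)^{1/4}$ is concave. It thus suffices to treat a unit vector $\psi$. In an adapted frame,
\[
K_V=\sum_{a\in A}i\gamma_aO_a,\qquad O_a=\mathcal E_{V^\perp}(D_a).
\]
The Kadison--Schwarz inequality gives $O_a^2\leq\mathcal E_{V^\perp}(D_a^2)$. Hence $\sum_{a\in A}O_a^2\leq\Lambda$.

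By \eqref{eq:factor} we may write $i\gamma_aO_a=\Gamma_a\otimes Y_a$, with $Y_a$ Hermitian and $O_a^2=1\otimes Y_a^2$. We apply Cauchy--Schwarz to \eqref{eq:schmidt}, and use $\sqrt{p_kp_l}\leq(p_k+p_l)/2$ in the factor containing $Y_a$. The result is
\[
|\langle K_V\rangle|\leq\Big(\sum_{a\in A}\Tr\big(\sqrt{\rho_V}\,\Gamma_a\sqrt{\rho_V}\,\Gamma_a\big)\Big)^{1/2}\Big(\sum_{a\in A}\langle O_a^2\rangle\Big)^{1/2}.
\]
Lemma \ref{lem:overlap}, for the Majorana family $(\Gamma_a)$, bounds the first factor.
\end{proof}

To estimate $\Lambda$ we use decoupling and a self-bounding argument in the manner of Rudelson \cite{Rudelson}.

\begin{lemma}\label{lem:Lambda}
With probability at least $1-e^{-N/2}$ we have $\Lambda\leq16q^2N$.
\end{lemma}

\begin{proof}
We display the dependence on $g=(g_I)$ and put $Q(g,g')=\sum_aD_a(g)D_a(g')$, where $g'$ is an independent copy of $g$. Note that $\sigma^2\binom{N-1}{q-1}=q$, so $\E Q(g,g)=qN$. The vectors $x=(g+g')/\sqrt2$ and $y=(g-g')/\sqrt2$ are independent standard Gaussians, and
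\[
Q(g,g)-Q(g',g')=Q(x,y)+Q(y,x).
\]
By Jensen's inequality, $\E\Lambda\leq qN+2\,\E\|Q(g,g')\|$.

Conditionally on $g'$ we have $Q(g,g')=\sum_Ig_IX_I$, with $X_I=\sigma\sum_{a\in I}\pm\gamma_{I\setminus\{a\}}D_a(g')$. The operator Cauchy--Schwarz inequality gives
\begin{align*}
\sum_IX_I^*X_I&\leq q\sigma^2\sum_I\sum_{a\in I}D_a(g')^2\leq q^2\Lambda(g'),\\
\sum_IX_IX_I^*&\leq q\sigma^2\sum_{|J|=q-1}\gamma_J\Big(\sum_aD_a(g')^2\Big)\gamma_J\leq\frac{q^2N}{N-q+1}\Lambda(g')\leq2q^2\Lambda(g').
\end{align*}
From \eqref{eq:NCK} we infer that $\E\Lambda\leq qN+2\sqrt{2q^2N\,\E\Lambda}$, and hence $\E\Lambda\leq9q^2N$.

Finally, $\sqrt\Lambda$ is the norm of the block column with entries $D_a(g)$, so it is a seminorm in $g$. By Cauchy--Schwarz, $\Lambda\leq\sum_a\|D_a\|^2\leq q^2|g|^2$. Thus $\sqrt\Lambda$ is $q$-Lipschitz, and Gaussian concentration gives the claim.
\end{proof}

\subsection{Energy across a cut in thermal equilibrium}

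For $0\leq t\leq1$ and $\beta>0$ we define
\[
H_t=H-(1-t)K_V,\qquad \varphi_V(t)=\frac1\beta\log\Tr e^{-\beta H_t}.
\]
The function $\varphi_V$ is convex, and $\varphi_V'(t)=-\langle K_V\rangle_t$, where $\langle\cdot\rangle_t$ is the Gibbs expectation for $H_t$. In an adapted frame, the derivative of $\varphi_V(t)$ with respect to $g_I$ is at most $\sigma|\langle\gamma_I\rangle_t|$ in absolute value. By \eqref{eq:index}, $\varphi_V(t)$ is therefore $L$-Lipschitz in $g$, uniformly in $\beta$, $t$ and $V$, where
\begin{equation}\label{eq:L}
L^2=\sqrt2\,\sigma^2\Big(\frac{\mathrm eN}q\Big)^{q/2}\leq\frac{C_q}N .
\end{equation}
The last inequality is where $q\geq4$ enters. This strong concentration of the free energy was observed in \cite{ACKK}.

\begin{lemma}\label{lem:gain}
Let $\alpha N\leq\dim V\leq(1-\alpha)N$. For $N$ large, depending only on $q$ and $\alpha$, and for all $0<\beta\leq N$,
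\[
\E\varphi_V(1)-\E\varphi_V(0)\geq\frac{\alpha^{2q}}{4q^2}(1-e^{-\beta})N-C_q .
\]
\end{lemma}

\begin{proof}
We work in an adapted frame. Let $\mathcal I$ be the family of $q$-sets with $|I\cap A|=1$, and let $\vartheta=|\mathcal I|/\binom Nq$. Then $\vartheta\geq\alpha^q$ for large $N$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E\varphi_V'(t)=\beta t\sigma^2\sum_{I\in\mathcal I}\E\big[d_I-\langle\gamma_I\rangle_t^2\big],
\end{equation}
where $d_I$ is the Duhamel two-point function. In an eigenbasis of $H_t$, with eigenvalues $\lambda_k$ and Gibbs weights $\pi_k$, it reads
\[
d_I=\sum_{k,l}\pi_k|(\gamma_I)_{kl}|^2\,\chi\big(\beta(\lambda_l-\lambda_k)\big),\qquad\chi(x)=\int_0^1e^{-rx}\,dr .
\]
By \eqref{eq:index} and \eqref{eq:L}, the subtracted terms in \eqref{eq:ibp} contribute at most $\beta L^2\leq C_q$.

The weights $\pi_k|(\gamma_I)_{kl}|^2$ form a probability distribution, under which $\lambda_l-\lambda_k$ has mean $\langle\gamma_IH_t\gamma_I-H_t\rangle_t$. The function $\chi$ is convex and decreasing. Jensen's inequality, applied jointly over $(k,l)$, $I$ and $g$, yields
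\[
\frac1{|\mathcal I|}\sum_{I\in\mathcal I}\E d_I\geq\chi\big(\beta\,\E\|\Delta\|\big),\qquad\Delta=\frac1{|\mathcal I|}\sum_{I\in\mathcal I}\big(\gamma_IH_t\gamma_I-H_t\big).
\]
For a $q$-set $J$ we have $\gamma_I\gamma_J\gamma_I=\pm\gamma_J$, with a plus sign if $I$ and $J$ are disjoint. At most a fraction $q^2/N$ of all $q$-sets meet $J$. Hence $\Delta=\sigma\sum_Jw_Jg_J\gamma_J$, with deterministic weights satisfying $|w_J|\leq2q^2/(\vartheta N)$. By \eqref{eq:NCK}, $\E\|\Delta\|\leq\omega:=2q^2/\vartheta$.

Since $\sigma^2|\mathcal I|=\vartheta N$ and $\omega\geq1$, we conclude that
\[
\E\varphi_V'(t)\geq t\,\vartheta N\,\frac{1-e^{-\beta\omega}}\omega-C_q\geq t\,\frac{\alpha^{2q}}{2q^2}(1-e^{-\beta})N-C_q .
\]
Integration over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thermal}]
We define $\varphi_V$ with the given $\beta$ if it is finite, and with $N$ in place of $\beta$ otherwise. We first make Lemma \ref{lem:gain} uniform in $V$.

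Every subsystem of dimension $m$ has the form $V=UA$, with $A=\{1,\ldots,m\}$ and $U\in SO(N)$. Let $g^U$ be the vector of couplings in the frame given by $U$. All frames are unitarily equivalent, so $\varphi_{UA}(t)$ is an $L$-Lipschitz function of $g^U$ that does not otherwise depend on $U$. Furthermore, $|g^U-g^{U'}|\leq q\|U-U'\|\,|g|$.

Take an $N^{-q/2}$-net of $SO(N)$ in operator norm, with $e^{O(N^2\log N)}$ elements. By \eqref{eq:L}, for given $U$, $m$ and $t$, the quantity $\varphi_{UA}(t)$ deviates from its mean by more than $N^{3/4}$ with probability at most $2\exp(-N^{5/2}/(2C_q))$. A union bound excludes such deviations for all $U$ in the net, all $m$, and $t\in\{0,1\}$, with probability tending to $1$. Also $|g|\leq2N^{q/2}$ with probability tending to $1$. On this event, moving $U$ to the nearest point of the net changes $\varphi_{UA}(t)$ by at most $2qL\leq1$. By Lemma \ref{lem:gain} there is thus a constant $c_1=c_1(q,\alpha,\beta)>0$ such that, with probability tending to $1$,
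\[
\varphi_V(1)-\varphi_V(0)\geq c_1N+1
\]
for all subsystems $V$ in the theorem.

If $\beta<\infty$, convexity gives $-\Tr\rho K_V=\varphi_V'(1)\geq\varphi_V(1)-\varphi_V(0)$. If $\beta=\infty$, we use that $0\leq\varphi_V(t)+\lambda_{\min}(H_t)\leq\frac12\log2$. Then
\[
-\Tr\rho K_V=-\lambda_{\min}(H)+\Tr\rho(H-K_V)\geq-\lambda_{\min}(H)+\lambda_{\min}(H-K_V)\geq\varphi_V(1)-\varphi_V(0)-1 .
\]
In both cases $|\Tr\rho K_V|\geq c_1N$. Proposition \ref{prop:cut} and Lemma \ref{lem:Lambda} now give
\[
E_F(\rho,V)+1\geq\frac{(c_1N)^4}{8N\Lambda^2}\geq\frac{c_1^4}{2048\,q^4}\,N,
\]
which proves the theorem.
\end{proof}

\end{document}
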